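# Local convexity and quasi-uniformizability beyond locally compact σ-compact spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minguzzi proved that a locally convex closed preorder on a locally compact σ-compact space is convex, and hence quasi-uniformizable. We weaken each of the two topological hypotheses. First, σ-compactness can be replaced by normality of the preorder, and regularity already gives convexity. Second, the conclusion holds on every $k_\omega$-space of countable tightness, without local compactness. A counterexample whose compact subsets have weight at most $\aleph_1$ shows that it fails on general $k_\omega$-spaces. Finally, within a class containing all metrizable spaces and all locally compact paracompact Hausdorff spaces, we determine exactly the spaces on which the conclusion holds.

## 1. Introduction

### Terminology

Let $E$ be a topological space with a preorder $\le$. The preorder is *closed* if its graph $G$ is closed in $E^2$. For $S\subset E$, let $i(S)$ and $d(S)$ be the increasing and decreasing hulls, and put $c(S)=i(S)\cap d(S)$. A set $S$ is *convex* if $c(S)=S$. At a point $x$, the space $E$ is

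- *locally convex* if $x$ has a base of convex neighborhoods;
- *weakly convex* if $x$ has a base of open convex neighborhoods;
- *convex* if $x$ has a base of neighborhoods $U\cap V$, with $U$ open decreasing and $V$ open increasing.

When no point is named, the property is required at every point.

Suppose that all sets $i(x)$ and $d(x)$ are closed. Then $E$ is *normally preordered* if any disjoint closed sets $A$ (decreasing) and $B$ (increasing) lie in disjoint open sets $U$ (decreasing) and $V$ (increasing). It is *regularly preordered* if such a separation exists whenever one of $A,B$ is replaced by a point outside the other. Normal implies regular, and regular implies closed.

The space is *quasi-uniformizable* if there is a quasi-uniformity with intersection $G$ whose symmetrization induces the topology. Equivalently, the continuous isotone functions determine both the topology and the preorder [13]. For orders, this is the condition for embeddability in a compact closed ordered space.

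*Locally compact* means that every point has a compact neighborhood. A *$k_\omega$-space* is a union of compact sets $K_0\subset K_1\subset\cdots$ (an *admissible sequence*) such that a set is open whenever its trace on each $K_n$ is relatively open. Locally compact σ-compact spaces are $k_\omega$-spaces. A space is *countably tight* if every point in the closure of a set is in the closure of a countable subset. The set of non-isolated points of $X$ is denoted by $X'$.

### Previous results

Nachbin [13] proved that compact closed ordered spaces are convex and normally ordered. Minguzzi proved the following.

- **(M1)** Every closed preordered $k_\omega$-space is normally preordered [10, Thm. 2.7].
- **(M2)** Every weakly convex closed preordered $k_\omega$-space is convex [11, Thm. 2.12].
- **(M3)** Every locally convex closed preordered space that is locally compact and σ-compact is convex and quasi-uniformizable [11, Cor. 2.14]. This is the main theorem of [11].
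- **(M4)** A locally compact σ-compact closed ordered space is convex and quasi-uniformizable if $c(L)$ is compact for every compact $L$ [11, Thm. 3.3].

The 2025 survey [12, §1.7] still gives (M3) and (M4) in this form, and I know of no later improvement. Other known criteria require that hulls of open sets be open (Burgess and Fitzpatrick [3]), that hulls of closed sets be closed (Künzi; see [11, Thm. 1.1]), or that there be a lattice structure (Beer and Ok [1]).

### New results

**Theorem A.** *Every locally compact, locally convex, regularly preordered space is convex. If it is normally preordered, it is quasi-uniformizable.*

**Theorem B.** *A closed preordered $k_\omega$-space $E$ is convex and quasi-uniformizable under either of the following hypotheses.*

1. *$E$ is locally convex, and every point has a neighborhood that is compact or countably tight.*
2. *The preorder is an order, and every point has a neighborhood $O$ such that $c(L)$ is compact for every compact $L\subset O$.*

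By (M1), Theorem A contains (M3). It also covers every locally convex closed order on, for example, the product of the long line with $\mathbb R^n$ (§3).

Theorem B(1) contains (M3) as well. It also covers all countable CW complexes, the direct limit $\mathbb R^\infty$, and all quotients of second countable locally compact Hausdorff spaces. Theorem B(2) extends (M4) to all $k_\omega$-spaces.

In view of (M2) and (M3), it is natural to ask whether local convexity suffices on every $k_\omega$-space. It does not.

**Theorem C.** *There is a locally convex closed ordered $k_\omega$-space that is not weakly convex. Its compact subsets have weight at most $\aleph_1$.*

This space is normally ordered by (M1). It therefore also shows that local compactness cannot be omitted from Theorem A.

The last result is a classification. A *cs-network* is a family $\mathcal N$ of sets such that, whenever $y_k\to p$ and $O$ is a neighborhood of $p$, some member of $\mathcal N$ lies in $O$ and contains $p$ and all but finitely many $y_k$.

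**Theorem D.** *Let $X$ be a paracompact Hausdorff space satisfying one of the following conditions:*

- *(α) every point lies in a compact set that has a countable neighborhood base;*
- *(β) $X$ is sequential and has a σ-locally finite cs-network.*

*Then the following are equivalent.*

1. *Every locally convex closed preorder on $X$ is quasi-uniformizable.*
2. *Every weakly convex closed order on $X$ is convex.*
3. *Every closed preorder makes $X$ normally preordered.*
4. *Either $X'$ is compact, or $X$ is the topological sum of a $k_\omega$-space and a discrete space.*

*For metrizable $X$, they hold if and only if $X'$ is compact, or $X$ is locally compact and $X'$ is separable.*

Condition (α) holds in first countable spaces and in locally compact Hausdorff spaces. Condition (β) holds in every regular Hausdorff quotient of a separable metric space [9].

In particular, $\mathbb Q$ and the sum of $\aleph_1$ lines both carry weakly convex closed orders that are not convex. So "$k_\omega$" cannot be weakened to "σ-compact" in Theorem B(1), and "regularly preordered" cannot be weakened to "closed preordered" in Theorem A.

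Bosi and Herden [2] studied the related question of when every closed preorder is determined by its continuous isotone functions. Their question bears on condition (3). The novelty claimed for Theorem D concerns (1) and (2), where the topology must also be recovered. The metrizable form of (4) also occurs in Yamada's work on free abelian topological groups [15].

## 2. Preliminaries

Besides (M1) and textbook facts about paracompactness [4], we use the following.

- **(P1)** In a closed preordered space, $i(L)$ and $d(L)$ are closed for compact $L$. A closed ordered space is Hausdorff [13; 11, Prop. 2.1].
- **(P2)** In a normally preordered space, disjoint closed sets $A$ (decreasing) and $B$ (increasing) are separated by a continuous isotone function equal to $0$ on $A$ and $1$ on $B$. Convex normally preordered spaces are quasi-uniformizable, and quasi-uniformizable spaces are convex [13; 5; 11, §1.2].
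- **(P3)** (Wallace's theorem [4].) An open set containing a product of two compact sets contains a product of open neighborhoods of these sets.
- **(P4)** A Hausdorff $k_\omega$-space is normal, and each compact subset lies in some $K_n$. Its closed subspaces are $k_\omega$-spaces, and $(K_n^2)$ is an admissible sequence for its square [6].

Regularity gives the following *shrinking property* and its dual. If $x\in U$ with $U$ open decreasing, then $x\in U_1\subset A_1\subset U$ for some open decreasing $U_1$ and closed decreasing $A_1$.

**Reduction to orders.** In a locally convex closed preordered space, $x\le y\le x$ holds exactly when $x$ and $y$ belong to the same open sets. One direction holds because a convex set containing one of the points contains the other. The converse holds because $i(x)$ and $d(x)$ are closed.

Identifying such points gives a closed ordered space, and the original topology and preorder are pulled back from it. The hypotheses of Theorems A and B(1) pass to this quotient, and their conclusions pull back. It therefore suffices to prove these theorems for orders.

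The next two lemmas are variants of [11, Lemma 2.3 and Prop. 2.8].

**Lemma 1.** *Let $E$ be regularly ordered, let $L$ be compact and convex, and let $S$ be compact and disjoint from $L$. There are decreasing sets $U\subset A$ and increasing sets $V\subset B$, with $U,V$ open and $A,B$ closed, such that*
$$L\subset U\cap V,\qquad A\cap B\cap S=\emptyset .$$

*Proof.* Each $y\in S$ lies outside $i(L)$ or outside $d(L)$. In the first case, choose disjoint open sets $M_y\ni y$ (decreasing) and $V_y\supset i(L)$ (increasing). Put $B_y=E\setminus M_y$ and $U_y=A_y=E$. In the second case proceed dually. In both cases $A_y\cap B_y\cap M_y=\emptyset$. Cover $S$ by finitely many $M_y$, and intersect the corresponding sets of each of the four kinds. ∎

**Lemma 2.** *If a closed ordered space is locally compact and locally convex at $x$, then $x$ has a base of compact convex neighborhoods.*

*Proof.* The space is Hausdorff, so $x$ has a base of compact neighborhoods. Inside a given neighborhood choose neighborhoods $N_1\subset C\subset N_0$, with $N_0,N_1$ compact and $C$ convex. Then $c(N_1)$ is closed by (P1) and lies in $N_0$, so it is compact. ∎

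## 3. Proof of Theorem A

By (P2), it suffices to prove the following pointwise statement.

**Proposition 3.** *A regularly ordered space $E$ that is locally compact and locally convex at $x$ is convex at $x$.*

*Proof.* Let $C$ be a compact convex neighborhood of $x$, with interior $C^\circ$. Apply Lemma 1 to $L=\{x\}$ and $S=C\setminus C^\circ$, obtaining $U,A,V,B$. The compact set $N=A\cap B\cap C$ lies in $C^\circ$. Put
$$U_1=U\setminus\bigl(i(N)\setminus C^\circ\bigr).$$
This set is open, contains $x$, and satisfies
$$U_1\cap i(N)\subset C^\circ. \tag{1}$$

The set $U_1$ is decreasing. Indeed, let $p\le q\in U_1$. Then $p\in U$, so we need only consider the case $p\in i(N)$. In that case $q\in i(N)$, so $q\in C$ by (1). Thus $p$ lies between two points of $C$, and $p\in C$. Also $p\in U\subset A$ and $p\in i(N)\subset B$. Hence $p\in N\subset C^\circ$, and $p\in U_1$.

By the shrinking property, choose $x\in U_2\subset A_2\subset U_1$, with $U_2$ open decreasing and $A_2$ closed decreasing. Put
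$$V_2=V\cap\bigl(C^\circ\cup(E\setminus A_2)\bigr).$$
This set is open, and $x\in U_2\cap V_2\subset C$.

The set $V_2$ is increasing. Indeed, let $p\in V_2$ and $p\le q$. Then $q\in V$, so we need only consider the case $q\in A_2$. In that case $p\in A_2$, so $p\in C^\circ$. As $p\in A\cap B$, we get $p\in N$. Therefore $q\in U_1\cap i(N)\subset C^\circ$, and $q\in V_2$.

By Lemma 2 the sets $C$ form a base at $x$, so $E$ is convex at $x$. ∎

**Example.** Let $X=\Lambda\times M$, where $\Lambda$ is the long line or $\omega_1$, and $M$ is a nonempty second countable locally compact Hausdorff space. Then $X$ is not σ-compact. We show that every closed preorder on $X$ is normal, so that by Theorem A every locally convex closed preorder on $X$ is quasi-uniformizable.

Exhaust $M$ by compact sets $M_n\subset M_{n+1}^\circ$. The closed subspaces $X_n=\Lambda\times M_n$ are sequentially compact, and they are normal by Dowker's product theorem [4]. Since $X$ is first countable, $i(S)$ and $d(S)$ are closed for every closed $S\subset X_n$.

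Start with disjoint closed sets $A_0$ (decreasing) and $B_0$ (increasing). Given $A_n,B_n$, choose a closed neighborhood $S$ of $A_n\cap X_n$ in $X_n$ that misses $B_n$, and put $A_{n+1}=A_n\cup d(S)$. Then choose a closed neighborhood $T$ of $B_n\cap X_n$ in $X_n$ that misses $A_{n+1}$, and put $B_{n+1}=B_n\cup i(T)$. The sets $\bigcup A_n$ and $\bigcup B_n$ are disjoint, open, and respectively decreasing and increasing.

## 4. Proof of Theorem B

In this section $E$ is a closed ordered $k_\omega$-space, $x\in E$, and $(K_n)$ is an admissible sequence with $x\in K_0$. By (M1), $E$ is normally ordered.

Call an open set $O$ *tame* if $c(L)$ is compact for every compact $L\subset O$. Open subsets of tame sets are tame.

**Proposition 4.** *If $x$ lies in a tame open set, then $E$ is convex at $x$.*

*Proof.* Let $O$ be any tame open neighborhood of $x$. These form a base at $x$.

*Step 1: there is an open convex set $W$ with $x\in W\subset O$.* We construct compact convex sets $L_n\subset O$, starting with $L_0=\{x\}$.

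Given $L_n$, choose a compact neighborhood $M\subset O$ of $L_n$ in the compact Hausdorff space $K_n\cup L_n$. By tameness, $c(M)$ is compact. Apply Lemma 1 to $L_n$ and $S=c(M)\setminus O$, and put
$$L_{n+1}=c(M)\cap A\cap B.$$
This is a compact convex subset of $O$. It contains $M\cap U\cap V$, which is a neighborhood of $L_n$ in $K_n\cup L_n$.

The increasing union $W=\bigcup L_n$ is convex. If $y\in W\cap K_m$, choose $n\ge m$ with $y\in L_n$. Then $L_{n+1}$ contains a neighborhood of $y$ in $K_m$. Hence $W$ is open.

*Step 2: there are an open decreasing $U$ and an open increasing $V$ with $x\in U\cap V\subset W$.* This is [11, Lemma 2.11]; we give a short proof. The set
$$\Omega=(E^2\setminus G)\cup W^2$$
is open. If $(p,q)\in\Omega$, $p\le p'$ and $q'\le q$, then $(p',q')\in\Omega$. Indeed, if $p'\le q'$, then $p\le q$, so $p,q\in W$, and then $p',q'\in W$ by convexity.

Put $A_0=B_0=\{x\}$. Suppose $A_n,B_n\subset K_n$ are compact and $B_n\times A_n\subset\Omega$. Then
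$$\bigl(i(B_n)\cap K_{n+1}\bigr)\times\bigl(d(A_n)\cap K_{n+1}\bigr)\subset\Omega .$$
Both factors are compact. By (P3), they have compact neighborhoods $B_{n+1}$ and $A_{n+1}$ in $K_{n+1}$ with $B_{n+1}\times A_{n+1}\subset\Omega$.

The sets $V=\bigcup B_n$ and $U=\bigcup A_n$ are open, as in Step 1. By construction $V$ is increasing, $U$ is decreasing, and $V\times U\subset\Omega$. For $y\in U\cap V$ we get $(y,y)\in\Omega$, so $y\in W$. ∎

The next lemma rests on Malykhin's theorem on products with a compact factor [8], whose argument we include.

**Lemma 5.** *If $T$ is a countably tight Hausdorff $k_\omega$-space, then $T^2$ is countably tight.*

*Proof.* Call a set *ω-closed* if it contains the closure of each of its countable subsets. A space is countably tight exactly when all its ω-closed sets are closed. By (P4), it suffices to treat compact $T$.

Let $\Sigma\subset T^2$ be ω-closed, and let $(a,b)\notin\Sigma$. The section $\{y:(a,y)\in\Sigma\}$ is ω-closed, hence closed. So it misses a compact neighborhood $N$ of $b$. The projection $T\times N\to T$ is a closed map, so the image $P$ of $\Sigma\cap(T\times N)$ is ω-closed, hence closed. Since $a\notin P$, the set $(T\setminus P)\times N$ is a neighborhood of $(a,b)$ that misses $\Sigma$. ∎

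**Proposition 6.** *If $E$ is locally convex at $x$ and $x$ has a countably tight neighborhood, then $x$ lies in a tame open set.*

*Proof.* Call a pair $(a,b)$ *escaping* if it is a cluster point of a sequence $(a_k,b_k)$ for which there are points $w_k$ with
$$a_k\le w_k\le b_k,\qquad w_k\notin K_k .$$

Suppose $L$ is compact and $c(L)$ is not. Since $c(L)$ is closed, it lies in no $K_k$. Choose $w_k\in c(L)\setminus K_k$, and $a_k,b_k\in L$ with $a_k\le w_k\le b_k$. By compactness, $L^2$ contains an escaping pair.

Now suppose that $x$ lies in no tame open set. By (P4), $x$ has a closed countably tight neighborhood $T$, which is a $k_\omega$-space. By the preceding paragraph, $(x,x)$ is in the closure of the set of escaping pairs in $T^2$. By Lemma 5, it is in the closure of a countable set $\{(a^n,b^n):n\in\mathbb N\}$ of escaping pairs. Let $a^n_k\le w^n_k\le b^n_k$ witness that $(a^n,b^n)$ is escaping, and put
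$$F=\{w^n_k:k\ge n\}.$$

If $w^n_k\in K_m$, then $k<m$. Hence $F$ meets each $K_m$ in a finite set and misses $K_0$. So $F$ is closed and $x\notin F$. Choose a convex neighborhood $C$ of $x$ that misses $F$.

Some $(a^n,b^n)$ lies in $C^\circ\times C^\circ$. Therefore $a^n_k,b^n_k\in C$ for some $k\ge n$. Convexity gives $w^n_k\in C\cap F$, a contradiction. ∎

Under hypothesis (2) of Theorem B, Proposition 4 gives convexity. Under hypothesis (1), use Proposition 3 at points with a compact neighborhood, and Propositions 6 and 4 at the other points. Quasi-uniformizability follows from (M1) and (P2). This proves Theorem B. ∎

The proof also shows that, for countably tight closed ordered $k_\omega$-spaces, three conditions are equivalent: local convexity, hypothesis B(2), and quasi-uniformizability.

## 5. Proof of Theorem C

Let $\mathbb N=\{0,1,\dots\}$, and let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$ be its one-point compactification, with $\infty+1=\infty$.

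### 5.1 A compact space

Let $K$ be the set of points of $\overline{\mathbb N}^{\omega_1}\times\{0,1\}^{\omega_1}$ whose coordinates $g_\alpha\in\overline{\mathbb N}$ and $h_\alpha\in\{0,1\}$ satisfy
$$g_\alpha+h_\alpha\le g_\beta\qquad(\alpha<\beta<\omega_1).$$
These conditions are closed, so $K$ is a compact zero-dimensional Hausdorff space of weight at most $\aleph_1$. Let $z\in K$ be the point with all $g_\alpha=\infty$ and all $h_\alpha=1$. For $j\in\mathbb N$ put
$$P_j=\{s\in K:g_\alpha(s)\le j\text{ for all }\alpha\}.$$
These sets are closed, increase with $j$, and do not contain $z$. We need three further properties.

**(K1)** *The point $z$ is in the closure of $\bigcup_jP_j$.*

A basic neighborhood of $z$ requires $g_\alpha\ge r$ and $h_\alpha=1$ for $\alpha$ in a finite set $a$. It contains the point for which $h$ is the indicator of $a$ and $g_\beta=r+|\{\alpha\in a:\alpha<\beta\}|$. This point lies in $P_{r+|a|}$.

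**(K2)** *If $S\subset K\setminus P_j$ is compact, then $g_\delta>j$ on $S$ for all sufficiently large $\delta<\omega_1$.*

Indeed, the open sets $\{g_\delta>j\}$ increase with $\delta$ and cover $K\setminus P_j$.

**(K3)** *If $s\in P_j$ and $h_\delta(s)=1$, then $g_\delta(s)<j$.*

Indeed, $g_\delta(s)+1\le g_{\delta+1}(s)\le j$.

### 5.2 The topology

For each $(j,m)\in\mathbb N^2$, attach a copy of $K\times\overline{\mathbb N}$ to $K$ along the projection $P_j\times\overline{\mathbb N}\to P_j$. Explicitly, let
$$X=K\sqcup\{(s,j,m,k):j,m\in\mathbb N,\ s\in K\setminus P_j,\ k\in\overline{\mathbb N}\},$$
and define $\varphi_{j,m}:K\times\overline{\mathbb N}\to X$ by
$$\varphi_{j,m}(s,k)=\begin{cases}s,&s\in P_j,\\(s,j,m,k),&s\notin P_j.\end{cases}$$
Give $X$ the final topology for these maps and the inclusion of $K$. Let $Z_{j,m}$ be the image of $\varphi_{j,m}$. The retraction $\pi:X\to K$ with $\pi(s,j,m,k)=s$ is continuous.

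If $Q\subset K\setminus P_j$ is clopen in $K$ and $J\subset\overline{\mathbb N}$ is clopen, then $\varphi_{j,m}(Q\times J)$ is clopen in $X$. These sets separate distinct points in the same fiber of $\pi$, so $X$ is Hausdorff. It is a $k_\omega$-space with admissible sequence
$$X_n=K\cup\bigcup_{j,m\le n}Z_{j,m}.$$
Each $X_n$ is a Hausdorff continuous image of a compact Hausdorff space of weight at most $\aleph_1$. So $X_n$ has weight at most $\aleph_1$, and by (P4) so does every compact subset of $X$.

### 5.3 The order

For $j,m,k\in\mathbb N$ define the compact set
$$R_{j,m,k}=\{(\varphi_{j,k}(s,\infty),\ \varphi_{j+1,m}(s,k)):s\in K\}.$$
Let $R$ be the union of these sets, let $\Delta$ be the diagonal, and put
$$G=\Delta\cup(\{z\}\times X)\cup R.$$

A pair in $R_{j,m,k}$ is diagonal if $s\in P_j$. Otherwise its first entry is $(s,j,k,\infty)$, and its second entry is either a point of $P_{j+1}$ or a quadruple with finite last coordinate. Thus the second entry of a non-diagonal pair in $R$ is never $z$, and is never the first entry of such a pair. It follows that $G$ is the graph of an order with least element $z$, and that $X\setminus\{z\}$ contains no three-element chain.

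To see that $G$ is closed, consider a non-diagonal pair in $R_{j,m,k}\cap X_n^2$. Its first entry forces $j,k\le n$. If its second entry is a quadruple, then $m\le n$. Otherwise the pair also belongs to $R_{j,0,k}$. Hence
$$(\Delta\cup R)\cap X_n^2=\Bigl(\Delta\cup\bigcup_{j,m,k\le n}R_{j,m,k}\Bigr)\cap X_n^2,$$
which is closed. By (P4), $\Delta\cup R$ is closed, and so is $G$.

### 5.4 Local convexity

Every subset of $X\setminus\{z\}$ is convex, so only the point $z$ needs attention. Let $O$ be an open neighborhood of $z$, and choose a clopen neighborhood $N$ of $z$ in $K$ with $N\subset O$.

The set $N\cap\pi(Z_{j,m}\setminus O)$ is compact. It misses $P_j$, because $\varphi_{j,m}(s,k)=s\in O$ for $s\in N\cap P_j$. There are only countably many pairs $(j,m)$, so (K2) gives a single $\delta<\omega_1$ such that, for all $j,m\in\mathbb N$ and $k\in\overline{\mathbb N}$,
$$s\in N\ \text{ and }\ g_\delta(s)\le j\quad\Longrightarrow\quad\varphi_{j,m}(s,k)\in O. \tag{2}$$

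Put $N_1=N\cap\{h_\delta=1\}$ and
$$H=N_1\cup\{(s,j,m,k)\in X:s\in N_1,\ g_\delta(s)<j\}.$$
Then $H\cap K=N_1$, and (K3) gives
$$\varphi_{j,m}^{-1}(H)=\bigl(N_1\cap\{g_\delta<j\}\bigr)\times\overline{\mathbb N}. \tag{3}$$
So $H$ is an open neighborhood of $z$, and $H\subset O$ by (2).

Let $y<y'\in H$ with $y\ne z$. Then $y=\varphi_{j,k}(s,\infty)$ and $y'=\varphi_{j+1,m}(s,k)$ for some $s,j,m,k$. By (3), $s\in N_1$ and $g_\delta(s)\le j$. By (2), $y\in O$. Thus $d(H)\subset O$. The set $d(H)$ is a decreasing, hence convex, neighborhood of $z$.

### 5.5 Failure of weak convexity

Let $F=\bigcup_mZ_{0,m}$. Its trace on $K$ is $P_0$. Its preimage under $\varphi_{j,m}$ is $K\times\overline{\mathbb N}$ if $j=0$, and $P_0\times\overline{\mathbb N}$ otherwise. So $F$ is closed and $z\notin F$.

Suppose $W$ is an open convex neighborhood of $z$ that misses $F$. Since $z$ is the least element, $W$ is decreasing. Hence $T=X\setminus W$ is closed and increasing.

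We show by induction on $j$ that $Z_{j,m}\subset T$ for all $m$. This holds for $j=0$. If it holds for $j$, then for all $s\in K$ and $m,k\in\mathbb N$,
$$\varphi_{j+1,m}(s,k)\ge\varphi_{j,k}(s,\infty)\in T.$$
So $\varphi_{j+1,m}(s,k)\in T$. Since $T$ is closed, the same holds for $k=\infty$. This completes the induction.

In particular $T$ contains every $P_j$. By (K1), $z\in T$, a contradiction. This proves Theorem C. ∎

## 6. Proof of Theorem D

By (P2), (1) implies (2). We show that (4) implies (1) and (3), and then that each of (2) and (3) implies (4).

### 6.1 Sufficiency of (4)

**Proposition 7.** *Let $X$ be a Hausdorff closed preordered space. Let $Y\supset X'$ be a subspace that is either compact, or open and $k_\omega$. Then $X$ is normally preordered. If moreover $X$ is locally convex and $Y$ is a convex space in the induced topology and preorder, then $X$ is convex.*

*Proof.* We begin with an extension step. Suppose $U_0\subset A_0$ are decreasing in $Y$ and $V_0\subset B_0$ are increasing in $Y$, with $U_0,V_0$ open and $A_0,B_0$ closed in $Y$. Suppose $B_0\times A_0$ lies in an open set $\Omega\subset X^2$. Then there are open sets $U_1\supset U_0$ and $V_1\supset V_0$ of $X$ with
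$$V_1\times U_1\subset\Omega,\qquad d(U_1)\cap Y=U_0,\qquad i(V_1)\cap Y=V_0. \tag{4}$$
If $Y$ is open, take $U_1=U_0$ and $V_1=V_0$. If $Y$ is compact, (P3) gives open sets $W_A\supset A_0$ and $W_B\supset B_0$ with $W_B\times W_A\subset\Omega$. Take
$$U_1=W_A\setminus i(Y\setminus U_0),\qquad V_1=W_B\setminus d(Y\setminus V_0),$$
which are open by (P1).

Since the points outside $Y$ are isolated, a subset of $X$ is open as soon as it is a neighborhood of its trace on $Y$.

*Normality.* Let $A$ (decreasing) and $B$ (increasing) be disjoint closed sets. By (M1) and (P2) applied to $Y$, choose sets as above with $A\cap Y\subset U_0$, $B\cap Y\subset V_0$ and $A_0\cap B_0=\emptyset$. Apply the extension step with $\Omega=X^2\setminus G$. The sets
$$A\cup d(U_1\setminus B)\qquad\text{and}\qquad B\cup i(V_1\setminus A)$$
are disjoint, and respectively decreasing and increasing. Their traces on $Y$ are $U_0\subset U_1\setminus B$ and $V_0\subset V_1\setminus A$, so they are open.

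*Convexity.* Since $X$ is Hausdorff, local convexity makes the preorder an order. At points outside $Y$, Proposition 3 applies.

Let $x\in Y$, and let $C$ be a convex neighborhood of $x$ in $X$. By convexity and the shrinking property in $Y$, choose sets as above with $x\in U_0\cap V_0$ and $A_0\cap B_0\subset C^\circ$. If $b\in B_0$, $a\in A_0$ and $b\le a$, then both points lie in $A_0\cap B_0$. So the extension step applies with
$$\Omega=(X^2\setminus G)\cup(C^\circ\times C^\circ).$$
The sets $d(U_1)$ and $i(V_1)$ are open and contain $x$. If $v\le y\le u$ with $v\in V_1$ and $u\in U_1$, then $u,v\in C$, so $y\in C$. Hence $d(U_1)\cap i(V_1)\subset C$. ∎

Assume condition (4) of Theorem D. Let $Y$ be $X'$ if this is compact, and the $k_\omega$ summand otherwise. Proposition 7 gives condition (3). For condition (1), by Theorem B(1), Proposition 7 and (P2), it suffices to show that $Y$ is locally compact or countably tight.

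This is clear if $Y$ is compact. It is also clear under (β), because sequential spaces are countably tight.

Under (α), each point of the summand $Y$ lies in a compact set $L\subset Y$ with a countable neighborhood base $(N_n)$ in $Y$. Choose an admissible sequence with $L\subset K_0$. If there were points $y_n\in N_n\setminus K_n$ for all $n$, they would form a closed set that misses $L$ and meets every $N_n$. This is impossible. Hence $N_n\subset K_n$ for some $n$, and $Y$ is locally compact.

### 6.2 Obstructions

An *obstruction* in a Hausdorff space $X$ consists of nonempty closed sets $A,B\subset X$ and a closed set $R\subset X^2$ such that:

- the sets $A$, $B$ and the two projections of $R$ are pairwise disjoint;
- $R$ meets $V\times U$ for all open sets $U\supset A$ and $V\supset B$.

**Lemma 8.** *A space with an obstruction carries a weakly convex closed order that is neither convex nor normal.*

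*Proof.* Fix $x\in B$ and put
$$G=\Delta\cup(A\times B)\cup(\{x\}\times B)\cup R.$$
This set is closed. The only composable non-diagonal pairs are $(a,x)$ and $(x,b)$ with $a\in A$ and $b\in B\setminus\{x\}$. So $G$ is the graph of an order whose only three-element chains are $a<x<b$. Every set that misses $A$ or misses $B$ is therefore convex. This gives weak convexity.

Let $U\supset A$ be open decreasing and $V\supset B$ open increasing. There is a pair $(v,u)\in R\cap(V\times U)$. Since $v\le u$, both points lie in $U\cap V$. As $A$ is decreasing and $B$ is increasing, the order is not normal.

Since $(x,x)\notin R$, some neighborhood $O$ of $x$ satisfies $O^2\cap R=\emptyset$. If $U$ is open decreasing, $V$ is open increasing and both contain $x$, then $U\supset A$ and $V\supset B$. By the previous paragraph $(U\cap V)^2$ meets $R$, so $U\cap V\not\subset O$. Thus convexity fails at $x$. ∎

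### 6.3 Necessity of (4)

By Lemma 8, it remains to derive condition (4) from the absence of obstructions. The combinatorial devices below come from the study of products of $k$-spaces; see [7] for Step 1 and [14] for Steps 2 and 3.

We use three standard facts about a paracompact Hausdorff space. A closed discrete set expands to a discrete family of open neighborhoods. A closed noncompact set contains an infinite closed discrete set. A closed non-Lindelöf set contains an uncountable closed discrete set.

A *block* is an injective sequence $(a_m)$ whose range is discrete and has compact closure. Its *limit set* is that closure minus the range. The limit set is nonempty and compact, and each of its neighborhoods contains all but finitely many $a_m$.

Every neighborhood of a point $p\in X'$ contains a block together with its limit set. Since every infinite Hausdorff space has an infinite discrete subspace, it suffices to find an infinite compact set in the neighborhood. Under (β), some sequence in $X\setminus\{p\}$ converges to $p$. Under (α), let $L\ni p$ be compact with a countable neighborhood base. If $p$ is not isolated in $L$, intersect $L$ with a small closed neighborhood of $p$. If $p$ is isolated in $L$, then $X$ is first countable at $p$, and we again have a convergent sequence.

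**Step 1: $X'$ is Lindelöf.**

Otherwise there is a discrete family of $\aleph_1$ open sets, each containing a block and its limit set. Label these blocks $(a^\alpha_m)_m$ and $(b^\beta_m)_m$, for $\alpha,\beta<\omega_1$, using distinct open sets for distinct labels. Let $A$ and $B$ be the unions of the limit sets of the two kinds. They are closed.

Fix injections $e_\beta:\beta\to\mathbb N$, and put
$$R=\{(b^\beta_m,a^\alpha_m):\alpha<\beta<\omega_1,\ m=e_\beta(\alpha)\}.$$
The products of two of the chosen open sets form a discrete family covering $R$, and each contains at most one point of $R$. So $R$ is closed.

Let $U\supset A$ and $V\supset B$ be open. Choose integers $\mu(\alpha)$ and $\nu(\beta)$ such that $a^\alpha_m\in U$ for $m\ge\mu(\alpha)$, and $b^\beta_m\in V$ for $m\ge\nu(\beta)$. The function $\mu$ has a constant value $r$ on some countably infinite set $I\subset\omega_1$. Choose $\beta>\sup I$. Since $e_\beta$ is injective, some $\alpha\in I$ has $e_\beta(\alpha)\ge\max(r,\nu(\beta))$. The corresponding pair lies in $R\cap(V\times U)$. So $(A,B,R)$ is an obstruction, a contradiction.

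If $X'$ is compact, condition (4) holds. Assume from now on that it is not.

**Step 2: let $L$ be a nonempty compact set, and let $N_0\supset N_1\supset\cdots$ be closed sets such that every neighborhood of $L$ contains some $N_n$. Then some $N_n$ is compact.**

Suppose not. Choose a countably infinite closed discrete subset of $X'\setminus L$ that is closed in $X$, and a closed neighborhood $T$ of $L$ that misses it. Discarding finitely many $N_n$, assume $N_0\subset T$.

There is a discrete family of open sets $O_n\subset X\setminus T$, each containing a block $(a^n_m)_m$ and its limit set. Let $A$ be the union of these limit sets, and let $B=L$. In $N_n\setminus L$ choose an injective sequence $(b^n_m)_m$ whose range is closed and discrete in $X$. Put
$$R=\{(b^n_m,a^n_m):n,m\in\mathbb N\}.$$
For fixed $n$ these pairs form a closed subset of $X^2$ contained in $X\times O_n$. So $R$ is closed.

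Given open sets $U\supset A$ and $V\supset L$, first choose $n$ with $N_n\subset V$, and then $m$ with $a^n_m\in U$. Thus $R$ meets $V\times U$. Again we have an obstruction, a contradiction.

**Step 3: conclusion.**

*Case (α).* Every point lies in a compact set with a decreasing countable base of closed neighborhoods. By Step 2, $X$ is locally compact. Being paracompact, it is a topological sum of σ-compact subspaces [4, Thm. 5.1.27]. By Step 1, only countably many summands meet $X'$. Their union is a $k_\omega$-space, and the rest of $X$ is discrete.

*Case (β).* By regularity, we may replace the members of the cs-network by their closures. By Step 1, only countably many members meet $X'$. Let $\mathcal L$ be the countable family of those finite intersections of such members that are compact.

Suppose $y_k\to p\in X'$. List as $M_0,M_1,\dots$, with repetitions allowed, the members of the network that contain $p$ and all but finitely many $y_k$. Apply Step 2 to $L=\{p\}$ and $N_n=M_0\cap\dots\cap M_n$. It shows that some member of $\mathcal L$ contains $p$ and all but finitely many $y_k$.

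Enumerate $\mathcal L$ as $L_0,L_1,\dots$, and put $K_n=L_0\cup\dots\cup L_n$ and $Y=\bigcup K_n$. Constant sequences show that $X'\subset Y$, so $X\setminus Y$ is open and discrete.

Let $O\subset Y$ have relatively open trace on every $K_n$. A sequence converging to a point of $O$ is either eventually constant, or eventually lies with its limit in one $K_n$. In both cases it is eventually in $O$. Since $X$ is sequential, $O$ is open in $X$. Thus $Y$ is open, and $(K_n)$ is an admissible sequence for it. This proves condition (4).

Finally, let $X$ be metrizable, so that (α) holds. By §6.1, a $k_\omega$ summand is locally compact, and it is separable because it is σ-compact. So the second alternative in (4) implies that $X$ is locally compact and $X'$ is separable. The converse follows from the decomposition used in case (α). This completes the proof of Theorem D. ∎
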